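\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Comment on counterparts of the WKI soliton hierarchy
associated with simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Ma, Manukure and Zheng (arXiv:1405.1089) inserted a basis of
$\mathrm{so}(3,\mathbb R)$ into the Wadati--Konno--Ichikawa (WKI) spectral
matrix $\lambda(e_0+pe_1+qe_2)$ and presented the resulting hierarchy as new.
Tsuchida (Comment on ``A counterpart of the WKI soliton hierarchy associated
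with $\mathrm{so}(3,\mathbb R)$'', arXiv, June 2014) observed that the
variables $p\pm\mathrm iq$ turn it back into the WKI hierarchy. Here we
classify all counterparts with a semisimple spectral matrix, in every simple
Lie algebra and with any number of fields. With two fields there are exactly
seven types, and WKI is the only one that lives in a compact Lie algebra.

Earlier work gives constructions. Tsuchida and Wadati
(arXiv:solv-int/9907018) obtained a multi-field third-order WKI flow from
anticommuting matrices. They found no consistent equation when the fields were
simply replaced by vectors, and they left the generalization of the
second-order flow as an open problem. Fran\c{c}a, Gomes and Zimerman
(arXiv:1206.2855) proposed WKI-type hierarchies for graded affine Lie
algebras. Sakovich's method (arXiv:nlin/0212019) finds the flows of a given
spectral matrix, case by case. That a cyclic grading produces consistent flows
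is familiar from Mikhailov's reduction group (Physica D \textbf{3} (1981) 73).
Our main point is the converse: a single dispersive flow forces the grading
to exist.

Let $\g$ be a complex simple Lie algebra, and let
\begin{equation}\label{U}
U=\lambda S,\qquad S=e_0+u^1e_1+\dots+u^ne_n,\qquad
\fa=\operatorname{span}(e_1,\dots,e_n),\quad \dim\fa=n .
\end{equation}
We assume that $e_0,\dots,e_n$ generate $\g$ and that $S$ is semisimple for
generic $u$. A \emph{flow of degree $N$} is a system $u_t=K$ that satisfies
\[
U_t-V_x+[U,V]=0,\qquad V=V_0+\lambda V_1+\dots+\lambda^NV_N,\quad V_N\ne0 .
\]
Here $K$ and the $\g$-valued $V_k$ are polynomials in $u_x,u_{xx},\dots$ whose
coefficients are holomorphic in $u$ on some domain. We call the flow
\emph{dispersive} if $N\ge2$ and $V_N$ is not identically nilpotent. The
semisimplicity of $S$ and the non-nilpotency of $V_N$ are automatic if $e_0$ is
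regular semisimple, or if $U$ and $V$ come from a compact real form. We do not
classify the problems in which they fail.

Write $\z(S)$ for the centralizer of $S$ and $\fc(S)$ for the centre of
$\z(S)$.

\begin{theorem}\label{main}
The matrix \eqref{U} has a dispersive flow if and only if there is a grading
$\g=\bigoplus_{k\in\mathbb Z/m}\g_k$, $m\ge1$, such that
\begin{equation}\label{crit}
e_0,\dots,e_n\in\g_1,\qquad \g_1=\fa+\bigl(\z(S)\cap\g_1\bigr)
\quad\text{for generic }u .
\end{equation}
In that case the following hold near a generic point.
\begin{itemize}
\item[\rm(i)] $\z(S)\cap\g_1\subset\fc(S)$.
\item[\rm(ii)] A flow of degree $N\ge2$ exists if and only if
$\fc(S)\cap\g_N\ne0$, and so for all $N\equiv1 \pmod m$. Every flow is a
sum of flows \eqref{flow} below and a flow of degree at most one.
\item[\rm(iii)] If the sum in \eqref{crit} is direct, the flows \eqref{flow}
commute.
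\end{itemize}
\end{theorem}

In Vinberg's terminology (Math.\ USSR Izv.\ \textbf{10} (1976) 463), $S$ must
range over an affine subspace of $\g_1$ that is transversal to a Cartan
subspace.

\begin{corollary}
For each $n$, only finitely many graded algebras occur in Theorem~\ref{main}.
If $n=2$ and $e_0,e_1,e_2$ are linearly independent, a dispersive flow exists
if and only if they span $\g_1$ for one of the gradings
\[
\begin{array}{c|ccccccc}
\g&\mathrm{sl}(2)&\mathrm{sl}(3)&\mathrm{sp}(4)&G_2&\mathrm{sl}(4)
 &\mathrm{sl}(5)&\mathrm{so}(8)\\ \hline
m&1&3&4&6&6&10&12\\
\text{type}&A_1^{(1)}&A_2^{(1)}&C_2^{(1)}&G_2^{(1)}&D_3^{(2)}&A_4^{(2)}
 &D_4^{(3)}
\end{array}
\]
of which the first is trivial and the others are principal. If the $e_i$ also
lie in a compact real form, only the first case occurs. Then $U$ is the matrix
of Ma, Manukure and Zheng, up to a rotation, a scaling of $\lambda$ and an
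affine change of the fields.
\end{corollary}

Within each of the seven cases, different planes in $\g_1$ are related by the
reciprocal transformation $dx'=f(S)\,dx$, $S'=S/f(S)$, with $f$ linear.

As an example, take
\[
S=\begin{bmatrix}I_k&\mathbf q\\ \mathbf r&-I_l\end{bmatrix}
-\frac{k-l}{k+l}\,I\in\mathrm{sl}(k+l)
\]
with unconstrained blocks $\mathbf q,\mathbf r$. The generic $S$ is semisimple,
because the Hermitian ones are Zariski dense. An upper right block $X$
satisfies $[e_0,X]=2X$, so \eqref{crit} forces $m=1$. By (i), $\z(S)$ is then a
Cartan subalgebra, and \eqref{crit} gives $2kl\ge(k+l)(k+l-1)$. Hence
\emph{there is no dispersive flow unless $k=l=1$}. This explains the failure
reported by Tsuchida and Wadati. It also shows that not every semisimple
element gives dispersive flows in the scheme of Fran\c{c}a, Gomes and Zimerman.

Next, let $e_0,\dots,e_n$ be anticommuting matrices with $e_i^2=I$ and
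$n\ge3$. They span $\g_1$ for a $\mathbb Z/2$-grading of $\mathrm{so}(n+2)$,
and $\z(S)=\CC S\oplus\mathrm{so}(n)$ has centre $\CC S\subset\g_1$. By (ii),
the degrees $N\ge2$ that occur are exactly the odd ones. This is why the
Tsuchida--Wadati matrix extends the third-order WKI flow and not the
second-order one. In general, \eqref{U} has a dispersive flow of degree two
precisely when \eqref{crit} holds and $\fc(S)\cap\g_2\neq0$.

\medskip
We now prove that \eqref{crit} is necessary. We show that a dispersive mode of
the linearized flow is a finite sum of squared eigenfunctions, and that local
linear relations among these eigenfunctions come only from an automorphism of
$\g$. Squared eigenfunctions are classical (D.~J.~Kaup, J.~Math.\ Anal.\
Appl.\ \textbf{54} (1976) 849). Our use of exponential series and nonresonance
is in the spirit of Rosales (Stud.\ Appl.\ Math.\ \textbf{59} (1978) 117) and
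of Mikhailov and Novikov (arXiv:nlin/0203055).

Until the end of Lemma~\ref{indep}, $S(u)$ may be any holomorphic immersion
whose values are semisimple and generate $\g$. We work on a small connected
domain where $\ad S$ has constant rank. Put $\m(S)=\im\ad S$, and let $\Pi(u)$
be the projection onto $\z(S)$ along $\m(S)$. Let $(\ ,\ )$ be the Killing
form, $\A$ the ring of differential polynomials in $u$ with holomorphic
coefficients, and $D$ the total $x$-derivative. The zero-curvature equation
reads
\begin{equation}\label{zc}
DV_0=0,\qquad D_tS=DV_1-[S,V_0],\qquad DV_{k+1}=[S,V_k]\quad(k\ge1),
\end{equation}
with $V_{N+1}=0$. Setting the $x$-derivatives to zero shows that $S_t=[V_0,S]$
is a flow by itself. We subtract it. Thus $V_0=0$, and constants are solutions.

For a base point $u_0$, put $s=S(u_0)$, $\z=\z(s)$, $\m=\m(s)$ and
\[
P=(1-\Pi)\,dS\big|_{u_0}:\CC^n\to\m .
\]
Let $\Delta$ be the set of nonzero eigenvalues of $\ad s$.

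\begin{lemma}\label{top}
If $N\ge2$, then $V_N$ depends on $u$ only and stays in one adjoint orbit. If
the flow is dispersive, $u_0$ can be chosen so that no power of
$\ad V_N(u_0)$ annihilates $\im P$.
\end{lemma}

\begin{proof}
By \eqref{zc}, $V_N\in\z(S)$ and $DV_N\in\m(S)$. If $u^{(r)}$, $r\ge1$, were
the highest derivative in $V_N$, then
$\partial V_N/\partial u^{(r)}=\partial(DV_N)/\partial u^{(r+1)}$ would lie in
$\z(S)\cap\m(S)=0$. So $V_N=V_N(u)$ and $\partial_iV_N\in\m(S)$.

Define $\xi_i\in\m(S)$ by $[S,\xi_i]=(1-\Pi)\partial_iS$. The
$\m(S)$-component of $\partial_i[S,V_N]=0$ gives $\partial_iV_N=[V_N,\xi_i]$.
Hence $V_N$ moves by conjugation, and its semisimple part $c$ satisfies
$\partial_ic=[c,\xi_i]$. If all $[c,\xi_i]$ vanished identically, $c$ would be
a constant commuting with every $S(u)$, hence zero. So for a dispersive flow
$[c,\im P]\ne0$ at some $u_0$. Finally, $\ker\ad c$ is the generalized kernel
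of $\ad V_N$.
\end{proof}

Let $v(\lambda)$ be the value of $V$ on the constant solution $u_0$. It
commutes with $s$, by \eqref{zc}. Let
$L(\kappa)=\sum_r\kappa^r\,\partial K/\partial u^{(r)}$, evaluated on the same
solution. Let $\Omega(\kappa)$ be the operator on $\m$ that equals
$\ad v(\kappa/a)$ on the $a$-eigenspace of $\ad s$. Linearizing the
zero-curvature equation at $u_0$ in the direction $e^{\kappa x}w$ gives
\[
\lambda\,dS\bigl(L(\kappa)w\bigr)-\lambda\,[v(\lambda),dS(w)]
=(\kappa-\lambda\ad s)\,e^{-\kappa x}\delta V .
\]
Projecting onto the $a$-eigenspace and putting $\lambda=\kappa/a$, we obtain
\begin{equation}\label{inter}
PL(\kappa)=\Omega(\kappa)P .
\end{equation}

Now fix a dispersive flow, and choose $u_0$ as in Lemma~\ref{top}. By
\eqref{inter}, $\im P$ is invariant under $\Omega(\kappa)$. The leading
coefficient $(\ad s)^{-N}\ad V_N(u_0)$ of $\Omega$ is not nilpotent on
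$\im P$. So $\Omega(\kappa)|_{\im P}$ has an eigenvalue
$\omega(\kappa)\sim\omega_0\kappa^N$, $\omega_0\ne0$, holomorphic in a sector
at infinity.

We perturb $u_0$ by a formal Fourier series. Take indeterminates $\gamma^i_j$
of weight $j$, where $1\le i\le n$ and $j\ge1$. Let $\F_\nu$ be the
finite-dimensional space of polynomials of weight $\nu$ in them, and let
$\F=\prod_{\nu\ge0}\F_\nu[t]$. This is an integral domain. For a number
$\varepsilon\neq0$, let $D$ act on weight $\nu$ as multiplication by
$\nu\varepsilon$, and substitute
\[
u=u_0+\gamma_1+\gamma_2+\cdots .
\]
Taylor expansion embeds $\A$ in $\F$. Indeed, if $\gamma_j=0$ for $j>r+1$, then
$(u-u_0,u_x,\dots,u^{(r)})$ and $(\gamma_1,\dots,\gamma_{r+1})$ are related by
an invertible Vandermonde matrix. Define $D_t\gamma_j$ to be the weight-$j$
part of $K$, and put $D_tt=1$. This derivation preserves weights, commutes with
$D$ and extends the flow on $\A$.

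Let $\omega'$ be any branch at infinity of an eigenvalue of $L$ or $\Omega$.
There is at most one $\beta\in\CC$ for which
$\omega'(\kappa+\beta)-\omega(\kappa)$ is constant. Otherwise
$\omega(\kappa-\beta)-\omega(\kappa-\beta')$ would be constant for some
$\beta\ne\beta'$, whereas it grows like $\kappa^{N-1}$. Choose $\varepsilon$ so
that no $\nu\varepsilon$ with $\nu\ge1$ is one of these finitely many $\beta$.
Then, for $\nu\ge1$ and any eigenvalue $\mu$ of $D_t$ on $\F_\nu$, the functions
\[
\det\bigl(\omega(\kappa)+\mu-L(\kappa+\nu\varepsilon)\bigr),\qquad
\det\bigl(\omega(\kappa)+\mu-\Omega(\kappa+\nu\varepsilon)\bigr)
\]
do not vanish identically. Fix $\kappa\notin\mathbb Z\varepsilon$ outside their
countably many zeros, and put
\[
\M=\F\,e^{\kappa x+\omega(\kappa)t},\qquad
\lambda_a=\kappa/a\quad(a\in\Delta).
\]
On the weight-$\nu$ part $\M_\nu$ we have $D=\kappa+\nu\varepsilon$, so $D$ is
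invertible on $\M$. Since $\partial/\partial t$ is locally nilpotent on
polynomials,
\begin{equation}\label{nonres}
D_t-L(\kappa+\nu\varepsilon)\quad\text{and}\quad
D_t-\Omega(\kappa+\nu\varepsilon)\quad\text{are invertible for }\nu\ge1
\end{equation}
on $\CC^n\otimes\M_\nu$ and $\m\otimes\M_\nu$, respectively.

By \eqref{inter}, $L(\kappa)$ has a generalized eigenvector $w$ with eigenvalue
$\omega(\kappa)$ and $Pw\ne0$. By \eqref{nonres} and induction on the weight,
the linearized equation $D_t\,\delta u=\delta K$ has a solution
$\delta u\in\CC^n\otimes\M$ whose weight-zero part is
$e^{\kappa x+tL(\kappa)}w$. Put $y=\kappa^{-1}Pw\neq0$, and let $y_a$ be its
component in the $a$-eigenspace of $\ad s$.

\begin{lemma}\label{sq}
There are $\Phi_a\in\g\otimes\M$, $a\in\Delta$, such that
\[
D\Phi_a=\lambda_a[S,\Phi_a],\qquad
\Bigl[S,\;D^{-1}\delta S-\sum_a\Phi_a\Bigr]=0 .
\]
The weight-zero part of $\Phi_a$ at $t=0$ is $y_ae^{\kappa x}$.
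\end{lemma}

\begin{proof}
Put $X_1=D^{-1}\delta S$, $X_{k+1}=D^{-1}[S,X_k]$ and
$X=\sum_{k\ge1}\lambda^kX_k$. The operators $\nabla_x=D-\ad U$ and
$\nabla_t=D_t-\ad V$ commute, and $\nabla_xX=\delta U$. The linearized
zero-curvature equation is $\nabla_t\,\delta U=\nabla_x\,\delta V$. Since
$\nabla_x$ is injective on $\g\otimes\M[[\lambda]]$, we get
$\nabla_tX=\delta V$. Thus
\begin{equation}\label{seq}
DX_{k+1}=[S,X_k]\quad(k\ge1),\qquad
D_tX_k=\sum_{j=1}^N[V_j,X_{k-j}]\quad(k>N).
\end{equation}
Write $\prod_{a\in\Delta}(z-\lambda_a^{-1})=\sum_jf_jz^j$ and put
$Z_k=\sum_jf_jX_{k+j}$. This sequence also satisfies \eqref{seq}. The
weight-zero part of $X_k$ is $(\kappa^{-1}\ad s)^{k-1}$ applied to that of
$X_1$. So $Z_k$ has no weight-zero part for $k\ge2$.

We claim that $Z_k=0$ for all $k\ge2$. If not, let $\nu\ge1$ be the least
weight occurring in them. Replace $Z_1$ by $(1-\Pi)Z_1=(\ad S)^{-1}DZ_2$. This
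leaves $[S,Z_1]$ unchanged, and $Z_1$ now has no terms of weight below $\nu$.
The weight-$\nu$ parts satisfy
\[
(\kappa+\nu\varepsilon)Z^\nu_{k+1}=[s,Z^\nu_k]\qquad(k\ge1),
\]
so $Z_k^\nu\in\m$ for $k\ge2$. For $k\ge N+2$, the second equation in
\eqref{seq} becomes $D_tZ^\nu_k=\Omega(\kappa+\nu\varepsilon)Z^\nu_k$. By
\eqref{nonres} these $Z^\nu_k$ vanish. Since $\ad s$ is injective on $\m$, so
do all $Z_k^\nu$ with $k\ge2$. This contradiction proves the claim.

Thus $(X_k)_{k\ge2}$ obeys a linear recurrence with the simple roots
$\lambda_a^{-1}$, and $X_k=\sum_a\lambda_a^{1-k}\Phi_a$ for unique $\Phi_a$.
The first equation in \eqref{seq} gives $D\Phi_a=\lambda_a[S,\Phi_a]$ when
applied for $k\ge2$. For $k=1$ it then gives $[S,X_1]=[S,\sum_a\Phi_a]$.
Comparing weight-zero parts gives the last assertion.
\end{proof}

We can now define the grading. Let $W$ be the span of the values of $S$. Let
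$\Gamma$ be the group of those $\zeta\in\CC^\times$ for which multiplication by
$\zeta$ on $W$ extends to an automorphism of $\g$. Such a $\zeta$ permutes
$\Delta$, so $\Gamma$ is finite and cyclic, of order $m$ say. Fix a generator
$\zeta$ with its automorphism $\theta$, and let $\g_k$ be the
$\zeta^k$-eigenspace of $\theta$. Since $W$ generates $\g$, we have
$\theta^m=1$. Clearly $W\subset\g_1$.

\begin{lemma}\label{indep}
Let $\eta\in\g\otimes\A$. If $(\eta,\sum_a\Phi_a)=0$, then $\eta\perp\g_1$. If
$(\eta,\sum_a\lambda_a\Phi_a)=0$, then $\eta\perp\g_0$.
\end{lemma}

\begin{proof}
Let $\g^{(a)}$ be $\g$ with $e\in W$ acting as $\lambda_a\ad e$. Let $\rho$ be
the action on $E=\bigoplus_a\g^{(a)}$. Then $\Phi=(\Phi_a)$ satisfies
$D\Phi=\rho(S)\Phi$.

Let $I$ be the space of linear forms on $E$, with coefficients in the fraction
field of $\A$, that annihilate $\Phi$. It is stable under
$\phi\mapsto D\phi+\phi\rho(S)$. Take the basis of $I$ in reduced row echelon
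form. Stability expresses $D$ of each entry as a polynomial in the entries,
with coefficients depending on $u$ only. If $u^{(r)}$, $r\ge0$, were the
highest derivative occurring in the entries, then $u^{(r+1)}$ would occur on
only one side of such an equation. So the entries are constants. Their common
kernel $Q\subset E$ is therefore a $\rho(W)$-invariant subspace. We have
$\Phi\in Q\otimes\M$, and every element of $I$ vanishes on $Q$. In particular
$(y_a)\in Q$.

Each $\g^{(a)}$ is irreducible, because $W$ generates the simple algebra $\g$.
Conjugation by an isomorphism $\g^{(a)}\to\g^{(b)}$ multiplies $\ad W$ by
$\lambda_b/\lambda_a$. It therefore induces an automorphism of $\ad\g$, and
$b\in\Gamma a$. Conversely,
\[
\iota:\g^{(a)}\to\bigoplus_{j=0}^{m-1}\g^{(a\zeta^{-j})},\qquad
\iota(X)=\bigl(\zeta^{-j}\theta^jX\bigr)_j
\]
is a module map. So its target is an isotypic component of $E$, and $Q$ is
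stable under the projection onto it.

Choose $a$ with $y_a\ne0$. The map $\theta$ sends the $b$-eigenspace of
$\ad s$ to the $b/\zeta$-eigenspace, and $\theta y=\zeta y$. Hence
$y_{a\zeta^{-j}}=\zeta^{-j}\theta^jy_a$, so the projection of $(y_b)$ is
$\iota(y_a)$. By irreducibility, $Q\supset\iota(\g)$. For $X\in\g_1$, the sum
of the components of $\iota(X)$ is $mX$. For $X\in\g_0$, their sum with the
weights $\lambda_b$ is $m\lambda_aX$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Necessity.} For \eqref{U} we have $D^{-1}\delta S\in\fa\otimes\M$. Let
$\eta(u)$ be holomorphic and orthogonal to $\fa+\z(S)$. Then
$(\eta,\sum_a\Phi_a)=0$ by Lemma~\ref{sq}, and $\eta\perp\g_1$ by
Lemma~\ref{indep}. Hence $\g_1\subset\fa+\z(S)$ for generic $u$, which is
\eqref{crit}.

From now on we fix any grading that satisfies \eqref{crit}, with its
automorphism $\theta$, and a generic base point $u_0$. The spaces $\z$, $\m$,
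$\fc=\fc(s)$ and $\z'=[\z,\z]$ are graded, and $\ad s$ maps $\m_k$ bijectively
onto $\m_{k+1}$. The subalgebra generated by $\m$ is a nonzero ideal, so it is
$\g$. Consequently
\begin{equation}\label{faith}
b\in\z,\quad [b,\m_k]=0\ \text{ for some }k\quad\Longrightarrow\quad b=0 .
\end{equation}

\emph{Sufficiency.} This is the standard dressing of Drinfeld and Sokolov
(J.~Soviet Math.\ \textbf{30} (1985) 1975). By the inverse function theorem,
$S=\exp(\ad T_0)\,h$ near $u_0$, where $T_0(u)\in\m_0$, $h(u)\in\z_1$ and
$T_0(u_0)=0$. The operator $\ad h$ is invertible on $\m$ and has rank
$\dim\m$. So $h$ takes values in $\fc$. Inverting $\ad h$ on $\m$, we find
successively $T_j\in\m_{-j}\otimes\A$ such that
$\Theta=\exp(\ad T_0)\exp(\ad\sum_{j\ge1}\lambda^{-j}T_j)$ satisfies
\[
\Theta^{-1}(D-\ad U)\Theta=D-\ad H,\qquad
H=\sum_{j\ge-1}\lambda^{-j}H_j,\quad H_{-1}=h,\quad H_j\in\z_{-j}\otimes\A .
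\]
For $N\ge2$ and $0\neq c\in\fc_N$, the series
$R=\Theta c=\sum_{j\ge0}\lambda^{-j}R_j$ satisfies $DR=[U,R]$, and
$R_j\in\g_{N-j}\otimes\A$. By \eqref{crit}, there is a linear map
$\pi:\g_1\to\fa$, holomorphic in $u$, with $\pi X-X\in\z(S)$. Then
\begin{equation}\label{flow}
V^c=\sum_{j=0}^{N-2}\lambda^{N-j}R_j+\lambda\,\pi R_{N-1},\qquad
S_t=D(\pi R_{N-1})
\end{equation}
solves \eqref{zc}. The coefficient $R_0$ is conjugate to the semisimple element
$c$, so this flow is dispersive. For $N\equiv1\pmod m$ we may take $c=s$. Each
term of $R_j$ contains $j$ derivatives, and \eqref{inter} and \eqref{faith}
show that the flow has order exactly $N$.

\emph{Proof of} (i). Expand in powers of $u-u_0$ and its derivatives, and put
$w=P(u-u_0)$. By \eqref{crit}, $w$ is an arbitrary $\m_1$-valued function. Let
$\ad T$ be the linear part of $\Theta$. Then $T$ is $\m$-valued and
$(D-\lambda\ad s)T=\lambda w$, and the $H_j$ with $j\ge0$ have no constant or
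linear terms. Since $S$ is affine in $u$, the quadratic part of $H$ is, modulo
total derivatives,
\[
\Pi(u_0)\Bigl(-\lambda[T,w]+\tfrac12\bigl[T,DT-\lambda[s,T]\bigr]\Bigr)
=-\tfrac12\lambda\,\Pi(u_0)[T,w].
\]
So for $j\ge-1$ and $b\in\z_j$, the quadratic part of $(b,H_j)$ is, modulo
total derivatives,
\[
\tfrac12\bigl(\ad b\,(\ad s)^{-j-2}D^{j+1}w,\;w\bigr).
\]
The operator applied to $w$ here is formally self-adjoint, and its values lie
in $\m_{-1}$, which is dual to $\m_1$. Taking the variational derivative and
using \eqref{faith}, we find for $b\in\z_j$:
\begin{equation}\label{quad}
\text{if the quadratic part of $(b,H_j)$ is a total derivative, then }b=0 .
\end{equation}
Since $h$ is central in $\z$, we have $(b,h)=0$ for $b\in\z'_{-1}$. Hence
$\z'_{-1}=0$, and $\z_1'=0$ by duality. This is (i).

\emph{Proof of} (ii). Consider any flow of degree $N\ge2$, with $V_0=0$. The
polynomial $Y=V(\lambda)-\theta V(\lambda/\zeta)$ satisfies $DY=[U,Y]$. Its
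lowest coefficient is a constant, and setting the $x$-derivatives to zero shows
that this constant commutes with every $S(u)$. So $Y=0$, which means that
$V_k\in\g_k\otimes\A$.

Define $G$ by $\Theta^{-1}(D_t-\ad V)\Theta=D_t-\ad G$, so that
\begin{equation}\label{HG}
D_tH-DG+[H,G]=0 .
\end{equation}
The leading coefficient of the $\m$-component of $G$ would commute with $h$. So
$G$ is $\z$-valued.

We show that $c=V_N(u_0)\in\z_N$ is central in $\z$. Keep in each $V_k$ only
the terms with $N-k$ derivatives. By Lemma~\ref{top} and the homogeneity of
\eqref{zc}, this gives a flow with the same $V_N$. For this flow,
$G=\lambda^Nc$ on the constant solution $u_0$. Pair \eqref{HG} with
$X\in\z'_{j-N}$, where $0\le j<N$, and take the quadratic part of the
coefficient of $\lambda^{N-j}$. The term $D_tH$ does not contribute, because
$h$ is central. We find that the quadratic part of $([c,X],H_j)$ is a total
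derivative. By \eqref{quad}, $c$ commutes with $\z_{-N},\dots,\z_{-1}$.

The nilpotent part $e\in\z_N$ of $c$ then also commutes with $\z_{-N}$. By the
Jacobson--Morozov theorem, $e=[[e,f],e]$ for some $f\in\z$, and we may replace
$f$ by its component in $\z_{-N}$. So $e=0$. Therefore $\ad c$ is bijective on
the graded space $[c,\z]$, and it shifts degrees by $N$. This space vanishes in
$N$ consecutive degrees, so it is zero. Thus $c\in\fc_N$.

By Lemma~\ref{top}, $c\ne0$. Return to the original $V$. The coefficient of
$\lambda^N$ in $V-V^c$ vanishes at $u_0$, and hence everywhere by the same
lemma. Induction on $N$ proves (ii).

\emph{Proof of} (iii). Take two flows \eqref{flow}, with times $t,\tilde t$ and
matrices $V=\lambda^NR+Y$ and $\tilde V=\lambda^{\tilde N}\tilde R+\tilde Y$.
Here $Y,\tilde Y=O(\lambda)$, and their coefficients of $\lambda$ lie in
$\z(S)\cap\g_1$, which is abelian by (i). Since $G$ is $\z$-valued,
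$D_t\tilde R=[V,\tilde R]$. Likewise $D_{\tilde t}R=[\tilde V,R]$. As
$[R,\tilde R]=0$, we obtain
\[
F:=D_{\tilde t}V-D_t\tilde V+[V,\tilde V]
=D_{\tilde t}Y-D_t\tilde Y+[Y,\tilde Y]=O(\lambda).
\]
So $F=\lambda F_1$ with $F_1=D_{\tilde t}V_1-D_t\tilde V_1\in\fa\otimes\A$. The
identity $DF-[U,F]=[D_{\tilde t},D_t]U$ gives $[S,F_1]=0$ at order $\lambda^2$.
If the sum in \eqref{crit} is direct, then $F_1=0$ and the flows commute.
\end{proof}

\begin{proof}[Proof of the Corollary]
We use Kac's description of cyclic gradings (V.~G.~Kac, \emph{Infinite
dimensional Lie algebras}, 3rd ed., \S\S8.5, 8.6 and 14.3). The algebra
$\bigoplus_{k\in\mathbb Z}\lambda^k\g_k$ is a centreless affine algebra, whose
positive Chevalley generators have nonnegative degrees, called labels. The
algebra $\g_0$ is reductive. Its rank is one less than the number of nodes of
the affine diagram, and the nodes labelled $0$ form its Dynkin diagram. If all
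labels are $1$, the grading is principal. In that case the Chevalley generators
form a basis of $\g_1$, they generate $\g$, and their generic linear
combination is semisimple.

In our situation no label exceeds $1$. Otherwise $\lambda\g_1$ would lie in the
finite-dimensional subalgebra belonging to the remaining nodes. It would then
generate a nilpotent algebra, although $\g_1$ generates $\g$.

Put $d=\dim\m_0=\dim\m_1$. By \eqref{crit}, $d\le n$. By \eqref{faith}, $\z_0$
acts faithfully on $\m_0$, and it preserves the nondegenerate Killing form
there. Hence $\dim\g_0\le d(d+1)/2$. This leaves finitely many labelled
diagrams for each $n$.

Now let $n=2$, so that $\dim\g_0\le3\le\dim\g_1$. If $\g_0$ is abelian, then
$\z_0=0$ by \eqref{faith}. The grading is then principal with $d+1$ nodes, and
$\dim\g_1=d+1$ forces $d=2$. The six affine diagrams with three nodes give the
last six columns of the table.

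Otherwise $\g_0=\mathrm{sl}(2)$, $d=2$, and there are two nodes, labelled $0$
and $1$. The diagram $A_1^{(1)}$ gives the first column. The diagram
$A_2^{(2)}$ gives $\g=\mathrm{sl}(3)$ with $\dim\g_1=2$ or $5$. The first value
is too small. The second gives $\dim\z_1=3$, whereas by (i) $\z_1$ lies in a
Cartan subalgebra of $\mathrm{sl}(3)$. Conversely, in all seven cases
$\dim\g_1=3$, so $\g_1=\fa\oplus\CC S$ and \eqref{crit} holds.

In a compact form $(e_1,e_1)\ne0$, which forces $m\le2$. Thus the $e_i$ span
$\mathrm{so}(3,\mathbb R)$, where any two planes missing the origin differ by a
rotation and a scaling.
\end{proof}

In the last six cases $\fc_0=0$, so the hierarchy \eqref{flow} has no member of
order divisible by $m$. The WKI hierarchy has a member of every order. Hence,
in contrast with the $\mathrm{so}(3,\mathbb R)$ case, no pointwise change of
the dependent variables takes these six hierarchies to WKI.

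The same lemmas classify the counterparts of the Heisenberg ferromagnet
hierarchy, such as the $\mathrm{so}(3,\mathbb R)$ one of Ma and coworkers
(Rep.\ Math.\ Phys.\ \textbf{74} (2014) 283). Individual reductions of
generalized Heisenberg equations have been studied by several authors (see
T.~Valchev, arXiv:2302.05551). The next theorem shows that the holomorphic
pointwise reductions whose values generate $\g$ all come from a cyclic
reduction group.

\begin{theorem}
Let $S(u)$ be a holomorphic immersion into one semisimple adjoint orbit, with
values that generate $\g$. Then $U=\lambda S$ has a dispersive flow if and only
if, for some cyclic grading, $S$ takes values in $\g_1$ and $\im dS=[\g_0,S]$
for generic $u$.
\end{theorem}

\begin{proof}
Given such a grading, construct $R=\Theta s$ as above and take $N=m+1$. Then
$V=\sum_{j<N}\lambda^{N-j}R_j$ gives the flow $S_t=[S,R_N]$, which is tangent
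to the image of $S$ because $R_N\in\g_0\otimes\A$.

Conversely, suppose that a dispersive flow exists, and use the grading defined
before Lemma~\ref{indep}. Then $\im dS\subset\g_1\cap\m(S)=[\g_0,S]$. By
Lemma~\ref{sq}, $Z=D^{-1}\delta S-\sum_a\Phi_a$ satisfies $\Pi Z=Z$ and
$\Pi DZ=0$. Its part of lowest weight therefore lies in both $\z\otimes\M$ and
$\m\otimes\M$, so $Z=0$. Thus $\delta S=[S,\sum_a\lambda_a\Phi_a]$. If
$\eta(u)\perp\im dS$, then Lemma~\ref{indep} applied to $[S,\eta]$ gives
$\eta\perp[\g_0,S]$. Hence $\im dS=[\g_0,S]$ for generic $u$.
\end{proof}

\end{document}
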